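\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\Of}{\Omega^\varepsilon_f}
\newcommand{\Os}{\Omega^\varepsilon_s}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Effective interface laws between a free viscous fluid and a poroelastic medium: derivation of the Stokes--Biot coupling by homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a viscous incompressible fluid which flows over a periodic elastic skeleton and through its pores. The usual macroscopic model couples the systems of Stokes and Biot by interface conditions which have so far been postulated or obtained formally. We derive these conditions, with error estimates, from the linear pore-scale fluid--structure problem in three dimensions with a flat interface. Normal flux and total traction are continuous. The slip law and the law for the pore pressure each contain one additional term, and both terms are given by the same vector, computed from the Navier boundary layer of the rigid bed. For symmetric cells this vector vanishes and the classical coupling is recovered. If $\ep$ is the pore size and $\delta\in[\ep^2,1]$ is the ratio of viscous to elastic stiffness, the velocity error inside the free fluid is $O(\ep^2+\delta^2)$. The errors in the pressure and in the displacement are $O(\sqrt{\ep+\delta})$.
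\end{abstract}

\section{Introduction}

Blood flowing along an arterial wall, water running over a soft sediment and a liquid pressed against a compressible filter have one feature in common: a free viscous fluid is in contact with a saturated porous body which deforms under the load. For slow motions the free fluid is described by the Stokes system
\begin{equation}\label{stokes}
\rho_f\p_tv-\dv\sigma_F=f,\qquad \dv v=0,\qquad \sigma_F=2Dv-PI,
\end{equation}
and the porous body by the system of Biot \cite{Biot},
\begin{gather}
\delta\bar\rho\,\p_t^2u-\dv\sigma_B=f,\qquad \sigma_B=A^HDu-\alpha p,\label{biot1}\\
\delta\p_tm+\dv w=0,\qquad m=\alpha:Du+c_0p,\qquad w=\ep^2K(f-\nabla p).\label{biot2}
\end{gather}
Here $D$ is the symmetric gradient, $u$ the displacement, $p$ the pore pressure and $w$ the filtration velocity. The pore size is $\ep$, and $\delta\p_tu$ is the velocity of the skeleton in the units of Subsection \ref{micro}.

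Let $n$ be the normal to the interface which points into the free fluid, and let $\tau$ be the tangential part of $\sigma_Fn$. Following Showalter \cite{Sho}, one usually imposes
\begin{equation}\label{classical}
\begin{gathered}
(v-\delta\p_tu)\cdot n=w\cdot n,\qquad (v-\delta\p_tu)_{\tan}=\ep M\tau,\\
\sigma_Bn=\sigma_Fn,\qquad p=-\sigma_Fn\cdot n .
\end{gathered}
\end{equation}
A large numerical and analytical literature rests on these conditions and their variants; see for instance \cite{BQQ,AKYZ,KCM,BHR}. The bulk equations (\ref{biot1})--(\ref{biot2}) have long been derived from the pore scale, formally in \cite{BK} and rigorously in \cite{Ng,CFGM}. For the conditions (\ref{classical}) such a derivation is, to our knowledge, an open problem.

Much more is known when the skeleton is rigid. The slip law goes back to Beavers and Joseph \cite{BJ} and Saffman \cite{Saf}, and J\"ager and Mikeli\'c \cite{JM96,JM00} justified it by means of a boundary layer. Marciniak-Czochra and Mikeli\'c \cite{MM} proved that the pressure of this layer produces a jump of the effective pressure, proportional to the shear. Computations in two dimensions show that the jump is nonzero for asymmetric pores \cite{JMN,CGMM13}. A slip caused by forced infiltration was derived in \cite{CGMM15}, and higher order conditions in \cite{ER}.

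For a deformable skeleton the closest work is that of L\=acis, Zampogna and Bagheri \cite{LZB}. They obtain a velocity condition by formal expansions, assume continuity of the pressure and of the total traction, and test the model numerically. The rigorous results concern other situations. Mikeli\'c and Wheeler \cite{MW} treat the contact of a poroelastic medium with an elastic body. Gahn, J\"ager and Neuss-Radu \cite{GJN} and Gahn and Neuss-Radu \cite{GN} treat a porous elastic layer of thickness $O(\ep)$ between two fluids, for which the limit is a plate or a membrane and not Biot's system. The book \cite{Mei} contains leading order limits for a reservoir next to a porous ground. Such limits do not retain a slip of order $\ep$.

In this paper we carry the method of \cite{MM} over to an elastic bed. From \cite{MM} we take the idea that a single boundary layer yields both the slip and the pressure jump, and that its artificial compressibility can be discharged into the free fluid. Two new difficulties arise. First, the pore pressure has a layer of its own, of thickness $\ep/\sqrt\delta$, which may lie anywhere between the pore size and the size of the domain. Second, the flux through the interface is of order $\ep\sqrt\delta$, too small to be detected by our energy estimate. We reach it by a duality argument in the spirit of Aubin and Nitsche. We obtain the following results.

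\begin{enumerate}
\item The normal flux and the total traction are continuous. The other two conditions in (\ref{classical}) have to be replaced by
\begin{equation}\label{new}
(v-\delta\p_tu)_{\tan}=\ep M\tau-(w\cdot n)\gamma,\qquad p=-\sigma_Fn\cdot n+\gamma\cdot\tau .
\end{equation}
The positive definite matrix $M$ and the tangential vector $\gamma$ depend only on the pore geometry, and not on the elastic moduli. Since the same $\gamma$ occurs in both laws, the coupled problem is symmetric and well posed without any smallness condition.
\item The effective velocity is accurate to $O(\ep^2+\delta^2)$ inside the free fluid. For $\ep^2\ll\delta\ll\ep^{2/3}$ this is below the order of each of the three contributions to the interface velocity: the motion of the skeleton, the slip and the filtration.
\item The pressure and the displacement are accurate to $O(\sqrt{\ep+\delta})$. If the cell is invariant under a half-turn about the normal, then $\gamma=0$ and (\ref{classical}) is justified. If $\gamma\neq0$, then (\ref{classical}) can produce a pressure error of order one.
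\end{enumerate}

We work with small displacements, a flat interface, a periodic skeleton and smooth forces. The nondimensional densities are fixed, so that the regime of Biot's acoustic waves is not covered.

Section \ref{sec2} describes the model and states the theorems, and Section \ref{sec3} proves them. Two appendices contain the auxiliary estimates, the cell problems and the boundary layer.

\section{Setting of the problem and main results}\label{sec2}

\subsection{The geometry}

Let $Y=(0,1)^3$. Let $E_s$ and $E_f=\mathbb R^3\setminus\overline{E_s}$ be $Y$-periodic open sets with a common $C^\infty$ boundary, and put $Y_s=Y\cap E_s$, $Y_f=Y\cap E_f$. We assume that for every open box $\Pi$ with integer vertices and edges parallel to the axes, $\Pi\cap E_s$ and $\Pi\cap E_f$ are nonempty connected Lipschitz domains. In particular, both phases meet every face of $Y$. An example is $E_s=\{\sum_i\cos2\pi y_i>0\}$.

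With $\mathbb T=\mathbb R^2/\mathbb Z^2$ we set
\[
\Om=\mathbb T\times(-1,1),\qquad \Om_1=\mathbb T\times(0,1),\qquad \Om_2=\mathbb T\times(-1,0).
\]
The interface is $\Sigma=\mathbb T\times\{0\}$ and the walls are $\Sigma_\pm=\mathbb T\times\{\pm1\}$. We write $x=(x',x_3)$ and $n=e^3$. A prime denotes the horizontal part of a vector, and $\mathbb R^2$ is identified with the horizontal vectors. For an integer $1/\ep\ge4$ the skeleton is $\Os=\Om_2\cap\ep E_s$, and the fluid occupies $\Of=\Om\setminus\overline{\Os}$.

The inequalities of Poincar\'e and the trace inequality in each cell, together with Hardy's inequality in $x_3$, give the first of two basic properties of this geometry.

\begin{lemma}\label{poinc}
If $\varphi\in H^1(\Om)$ vanishes in $\Os$, then
\begin{gather*}
\|\varphi\|_{L^2(\Om_2)}+\sqrt\ep\,\|\varphi\|_{L^2(\Sigma)}\le C\ep\|\nabla\varphi\|_{L^2(\Om_2)},\\
\|\varphi/(\ep+|x_3|)\|_{L^2(\Om)}\le C\|\nabla\varphi\|_{L^2(\Om)} .
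\end{gather*}
\end{lemma}

The second property splits a velocity into the motion of the skeleton and a relative motion. It is proved in Appendix 1.

\begin{lemma}\label{split}
Every $\varphi\in H^1_0(\Om)^3$ has a decomposition $\varphi=\varphi_s+\varphi_r$ in $H^1(\Om)^3$, linear in $\varphi$, such that $\varphi_r=0$ in $\Os$ and
\[
\|\varphi_s\|_{H^1(\Om)}+\ep^{-1/2}\|\varphi_s\|_{L^2(\Sigma_-)}\le C\|D\varphi\|_{L^2(\Os)} .
\]
\end{lemma}

\subsection{The pore-scale equations}\label{micro}

Let $A$ be a constant elasticity tensor, symmetric and positive definite on symmetric matrices, and let $\rho_f,\rho_s\ge0$. We consider
\begin{gather}
\rho_f\p_tv^\ep-\dv(2Dv^\ep-p^\ep I)=f,\qquad \dv v^\ep=0\qquad\text{in }\Of,\label{m1}\\
\delta\rho_s\p_t^2u^\ep-\dv(ADu^\ep)=f\qquad\text{in }\Os,\label{m2}\\
v^\ep=\delta\p_tu^\ep,\qquad (2Dv^\ep-p^\ep I)\nu=(ADu^\ep)\nu\qquad\text{on }\Om\cap\p\Os,\label{m3}
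\end{gather}
where $\nu$ is the normal to $\p\Os$. Both $v^\ep$ and $u^\ep$ vanish on the walls. The force $f\in C^\infty([0,t_0]\times\overline\Om)^3$ vanishes near $t=0$, and the system starts from rest. We extend $v^\ep$ to $\Os$ by $\delta\p_tu^\ep$.

If $\mu_0$ is the viscosity, $E_0$ the elastic modulus and $T_0$ the observation time, then $\delta=\mu_0/(E_0T_0)$. The value $\delta=\ep^2$ means that $T_0$ is the consolidation time of the bed, and larger values correspond to faster loading. We assume throughout that
\[
\ep^2\le\delta\le1 .
\]

\subsection{Main results}

The bulk coefficients $K$, $A^H$, $\alpha$, $c_0$ and the interface coefficients $M$, $\gamma$ are defined in Appendix 2, together with the correctors $W$, $N$ and the boundary layer $\beta$. None of them depends on $\ep$ or $\delta$. Let $\bar\rho=|Y_f|\rho_f+|Y_s|\rho_s$.

The {\bf effective problem} consists of (\ref{stokes}) in $\Om_1$, of (\ref{biot1})--(\ref{biot2}) in $\Om_2$, and of
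\begin{gather}
v=\delta\p_tu+\ep M\tau+w_3(n-\gamma)\qquad\text{on }\Sigma,\label{i1}\\
\sigma_Bn=\sigma_Fn,\qquad p=-\sigma_Fn\cdot n+\gamma\cdot\tau\qquad\text{on }\Sigma,\label{i2}\\
v=0\quad\text{on }\Sigma_+,\qquad u=0,\quad w_3=0\quad\text{on }\Sigma_-,\label{i3}
\end{gather}
where $\tau=(\sigma_Fn)'$. It also starts from rest. Both problems have a unique weak solution, smooth in time; see Subsection \ref{eff}. We put
\[
(v^{eff},p^{eff})=(v,P)\ \text{ in }\Om_1,\qquad (v^{eff},p^{eff})=(\delta\p_tu+w,\,p)\ \text{ in }\Om_2 .
\]
The estimates below hold for every $t\in[0,t_0]$, with constants independent of $t$, $\ep$ and $\delta$.

\begin{theorem}\label{thA}
We have
\begin{equation}\label{A1}
\|v^\ep-v\|_{L^2(\Om_1)}\le C(\ep+\delta)^{3/2}.
\end{equation}
For every vector field $g$ which is smooth on $\overline\Om_1$ and on $\overline\Om_2$, and may jump across $\Sigma$,
\begin{equation}\label{A2}
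\Big|\int_\Om g\cdot(v^\ep-v^{eff})\,dx\Big|\le C_g(\ep+\delta)^2 .
\end{equation}
For every compact set $\mathcal O\subset\Om_1$ and every $k$,
\begin{equation}\label{A3}
\|v^\ep-v\|_{C^k(\mathcal O)}\le C_{k,\mathcal O}(\ep+\delta)^2 .
\end{equation}
\end{theorem}

In particular, (\ref{A2}) applies to the mass flow rate through the channel. The second theorem describes the bed.

\begin{theorem}\label{thB}
Let $\xi=(Du,p)$. Then
\begin{multline}\label{B1}
\|p^\ep-p^{eff}\|_{L^2(\Of)}+\|u^\ep-u\|_{L^2(\Os)}\\
+\|\nabla u^\ep-\nabla u-\nabla_yN(x/\ep)\xi\|_{L^2(\Os)}\le C\sqrt{\ep+\delta}.
\end{multline}
The relative velocity $(v^\ep)_r$ of Lemma \ref{split} satisfies
\begin{equation}\label{B2}
\|(v^\ep)_r-\ep\beta(x/\ep)\tau-\ep^2W(x/\ep)(f-\nabla p)\|_{L^2(\Om_2)}\le C\ep\sqrt{\delta(\ep+\delta)} .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
If $E_s$ is invariant under $(y',y_3)\mapsto(-y',y_3)$, then $\gamma=0$, and Theorems \ref{thA} and \ref{thB} hold for the classical conditions (\ref{classical}). For any geometry, suppose that $\gamma$ is replaced in (\ref{i1})--(\ref{i2}) by a horizontal vector $\tilde\gamma\ne\gamma$, and let $\delta=\ep^2$. Then there are $f$ and $t$ for which the pressure error in $L^2(\Of)$ does not tend to zero.
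\end{corollary}

\begin{remark}
By Proposition \ref{reg} below, the three terms on the right of (\ref{i1}) are $O(\delta)$, $O(\ep)$ and $O(\ep\sqrt\delta)$. For $\delta=\ep$ these orders are $\ep$, $\ep$ and $\ep^{3/2}$, while the error (\ref{A3}) is $O(\ep^2)$. For $\delta=\ep^2$ only the slip is resolved in the free fluid, and the motion of the bed is determined by Theorem \ref{thB}. For $\delta\ge\sqrt\ep$ our error bound is no longer smaller than the slip. We do not claim that the exponents are optimal.
\end{remark}

\section{Interface laws for an elastic bed}\label{sec3}

\subsection{Uniform estimates for the effective problem}\label{eff}

We extend $f$ to a smooth function with compact support in $t>0$ and take the Laplace transform in time, keeping the same letters for the transforms. Let $s$ be the Laplace variable, $\operatorname{Re}s\ge1$, and put
\[
\lambda=\delta s,\qquad \kappa=\sqrt\delta/\ep\in[1,1/\ep],\qquad \eta=\sqrt{\delta(\ep+\delta)} .
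\]
We shall often use that $\ep^{3/2}\le\ep^{3/2}\kappa=\sqrt{\ep\delta}\le\eta$ and $\delta\le\eta$. All products are bilinear, and complex conjugates are written explicitly.

Let $\rho^\ep$ equal $\rho_f$ in the fluid and $\rho_s$ in the solid. Define the symmetric forms
\begin{gather*}
\mathcal A^\ep(v,\varphi)=s\int_\Om\rho^\ep v\cdot\varphi+\int_{\Of}2Dv:D\varphi+\frac1\lambda\int_{\Os}ADv:D\varphi,\\
\mathcal B\big((v,p),(\varphi,q)\big)=\mathcal A^\ep(v,\varphi)-\int_{\Of}(p\dv\varphi+q\dv v).
\end{gather*}
Problem (\ref{m1})--(\ref{m3}) says that $V^\ep=(v^\ep,p^\ep)\in H^1_0(\Om)^3\times L^2(\Of)$ satisfies
\begin{equation}\label{weak}
\mathcal B\big(V^\ep,(\varphi,q)\big)=\int_\Om f\cdot\varphi\qquad\forall(\varphi,q)\in H^1_0(\Om)^3\times L^2(\Of).
\end{equation}
The natural norms are
\[
\en\varphi^2=\|D\varphi\|^2_{L^2(\Of)}+\frac1\delta\|D\varphi\|^2_{L^2(\Os)},\qquad
\|q\|_*=\sup_{\varphi\in H^1_0(\Om)^3}\frac{|\int_{\Of}q\dv\varphi|}{\en\varphi}.
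\]
We have $\operatorname{Re}\mathcal A^\ep(\varphi,\bar\varphi)\ge c|s|^{-2}\en\varphi^2$. Korn's inequality and Lemma \ref{split} give
\begin{equation}\label{sr}
\|\varphi\|_{H^1(\Om)}+\|\varphi_r\|_{H^1(\Om)}+\delta^{-1/2}\|\varphi_s\|_{H^1(\Om)}\le C\en\varphi .
\end{equation}
The inf-sup condition is part of Lemma \ref{press} in Appendix 1, so (\ref{weak}) is uniquely solvable.

For the effective problem we use triples $X=(v,z,w)\in H^1(\Om_1)^3\times H^1(\Om_2)^3\times H(\dv,\Om_2)$, where $z=\lambda u$. They are subject to $\dv v=0$, to (\ref{i3}), and to $w_3=v_3-z_3$ on $\Sigma$. With $j=(v-z)'+(v_3-z_3)\gamma$ on $\Sigma$, let
\begin{align*}
\mathcal A(X,X^*)={}&\int_{\Om_1}(s\rho_fv\cdot v^*+2Dv:Dv^*)+\frac1\ep\int_\Sigma M^{-1}j\cdot j^*\\
&+\int_{\Om_2}\Big(s\bar\rho\,z\cdot z^*+\frac1{\ep^2}K^{-1}w\cdot w^*+\frac1\lambda A^HDz:Dz^*\Big)\\
&+\frac1{\lambda c_0}\int_{\Om_2}(\alpha:Dz+\dv w)(\alpha:Dz^*+\dv w^*).
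\end{align*}
The weak form of the effective problem is
\begin{equation}\label{weff}
\mathcal A(X,X^*)=\int_{\Om_1}f\cdot v^*+\int_{\Om_2}f\cdot(z^*+w^*)\qquad\forall X^* .
\end{equation}
Indeed, define $p$ by $\lambda c_0p=-\alpha:Dz-\dv w$. Then the terms with $1/\lambda$ add up to $\int_{\Om_2}(\sigma_B:Dz^*-p\dv w^*)$. Compactly supported test functions give the bulk equations, so that $p\in H^1(\Om_2)$. For exactly one choice of the additive constant in $P$, the remaining boundary terms give
\begin{equation}\label{trac}
\sigma_Fn=\sigma_Bn=\tau+(\gamma\cdot\tau-p)n,\qquad j=\ep M\tau .
\end{equation}
These are the conditions (\ref{i1})--(\ref{i2}).

The real part of $\mathcal A(X,\bar X)$ is coercive for every $\gamma$, and the Lax--Milgram lemma solves (\ref{weff}). The solution operators of (\ref{weak}) and (\ref{weff}) are holomorphic and polynomially bounded in $s$, while the transform of $f$ decays faster than any power of $|s|$. Inverting the transform gives solutions which are smooth in time and start from rest. They are unique by the energy identity.

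\medskip\noindent{\bf Conventions.}
From now on $\operatorname{Re}s=1$ and $\|f\|_{H^{k_0}(\Om_1)}+\|f\|_{H^{k_0}(\Om_2)}\le1$, where $k_0$ is a fixed large integer. We allow $f$ to jump across $\Sigma$. The notations $a\lesssim b$ and $a=O(b)$ mean $|a|\le C|s|^Cb$, with $C$ independent of $\ep$, $\delta$, $s$ and $f$. By the inversion formula it suffices to prove Theorems \ref{thA} and \ref{thB} for the transforms, with $\lesssim$ in place of $\le C$. We write $\|g\|$ for the $L^2$ norm over the domain of $g$, and
\[
[g]_1=\int\|g(\cdot,x_3)\|_{L^2(\mathbb T)}\,dx_3,\qquad [g]_\infty=\sup_{x_3}\|g(\cdot,x_3)\|_{L^2(\mathbb T)} .
\]
In either slab, $[g]_\infty^2\le C\|g\|\,\|g\|_{H^1}$.

\begin{proposition}\label{reg}
Let $\xi=(Du,p)$ and $F=f-\nabla p$. For any fixed horizontal vector $\gamma$, the solution of (\ref{weff}) satisfies
\begin{gather}
\|v\|_{H^1(\Om_1)}+\|P\|+\|\sigma_Fn\|_{W^{1,\infty}(\Sigma)}+\|u\|_{H^1(\Om_2)}\lesssim1,\label{r1}\\
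[\xi]_\infty+[\nabla\xi]_1+[F]_1\lesssim1,\qquad \|\nabla\xi\|+\|F\|\lesssim\kappa^{1/2},\label{r2}\\
[F]_\infty\lesssim\kappa,\qquad \|\nabla F\|\lesssim\kappa^{3/2},\qquad \|w_3\|_{H^1(\Sigma)}\lesssim\ep^2\kappa.\label{r3}
\end{gather}
\end{proposition}

\begin{proof}
The problem is invariant under horizontal translations. Hence each bound, once proved, also holds for horizontal derivatives, at the price of more derivatives of $f$. We use this a bounded number of times.

{\it Step 1: the free fluid.} Taking $X^*=\bar X$ gives $\|v\|_{H^1}+\|z\|_{H^1}\lesssim1$. Let $P_0$ be the mean of $P$. The Stokes equation bounds $\sigma_F+P_0I$ in $H(\dv,\Om_1)$. Thus $g=\sigma_Fn+P_0n$ is bounded in $H^{-1/2}(\Sigma)$, and so are its horizontal derivatives. By (\ref{trac}), $p=P_0+p_\Sigma$ on $\Sigma$, where $p_\Sigma=\gamma\cdot g'-g_3$. We regard $p_\Sigma$ as a function on $\Om_2$ independent of $x_3$.

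{\it Step 2: the bed.} Let $d=w/\lambda$, so that $m=-\dv d$. Multiply (\ref{biot1}) by $\bar u$ and Darcy's law $s\kappa^2K^{-1}d+\nabla p=f$ by $\bar d$. Adding the results, we find
\begin{multline*}
\int_{\Om_2}\big(A^HDu:D\bar u+c_0|p|^2+s\kappa^2K^{-1}d\cdot\bar d\big)
=\int_\Sigma g\cdot\bar u-P_0\int_\Sigma(\bar u_3+\bar d_3)\\
+\int_{\Om_2}\big((f-s\bar\rho z)\cdot\bar u+(f-\nabla p_\Sigma)\cdot\bar d+p_\Sigma\bar m\big).
\end{multline*}
The term with $P_0$ vanishes, because $u_3+d_3=v_3/\lambda$ on $\Sigma$ and $\int_\Sigma v_3=0$. The real part of the identity gives $\|u\|_{H^1}+\|p\|\lesssim1$. Testing (\ref{biot1}) with $(1+x_3)n$ then gives $|P_0|\lesssim1$. This proves (\ref{r1}).

{\it Step 3: reduction to a scalar equation.} By Step 2 and (\ref{biot1}), the fields $\p_1u$, $\p_2u$ and $\sigma_Bn$ are bounded in $H^1(\Om_2)$. Let $\odot$ be the symmetrized tensor product, and let $\mathsf A$ be the positive definite matrix given by $\mathsf Ae=(A^H(e\odot n))n$. Then $\sigma_Bn-\mathsf A\p_3u+p\,\alpha n$ is linear in $\p_1u$ and $\p_2u$. Solving for $\p_3u$, we obtain
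\begin{equation}\label{xi}
\xi=p\,\xi_0+\xi_1,\qquad m=c_1(p-p_1),\qquad \|\xi_1\|_{H^1}+\|p_1\|_{H^1}\lesssim1,
\end{equation}
where $\xi_0$ is constant and $c_1=c_0+\alpha n\cdot\mathsf A^{-1}\alpha n>0$. Equation (\ref{biot2}) becomes
\begin{equation}\label{scal}
s\kappa^2c_1(p-p_1)=\dv K(\nabla p-f).
\end{equation}

{\it Step 4: the pressure layer.} Let $a$ be the trace of $p-p_1$ on $\Sigma$. It is bounded in $H^2(\Sigma)$ by the previous steps. Put
\[
\mu=\kappa(sc_1/K_{33})^{1/2},\qquad \ell=a(x')e^{\mu x_3},\qquad \Lambda=s\kappa^2c_1\ell-\dv K\nabla\ell .
\]
Then $\operatorname{Re}\mu\ge c\kappa$. The terms of order $\kappa^2$ in $\Lambda$ cancel, so $\|\Lambda\|\lesssim\kappa^{1/2}$. Moreover $\|\nabla\ell\|_{L^2(\Sigma_-)}\lesssim1$. The function $\varrho=p-p_1-\ell$ vanishes on $\Sigma$, and testing (\ref{scal}) with $\bar\varrho$ gives
\[
\int_{\Om_2}\big(s\kappa^2c_1|\varrho|^2+K\nabla\varrho\cdot\nabla\bar\varrho\big)
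=\int_{\Om_2}\big(K(f-\nabla p_1)\cdot\nabla\bar\varrho-\Lambda\bar\varrho\big)+\int_{\Sigma_-}(K\nabla\ell\cdot n)\bar\varrho .
\]
Hence $\kappa\|\varrho\|+\|\nabla\varrho\|\lesssim1$. Thus $p-\ell$ and its horizontal derivatives are bounded in $H^1(\Om_2)$. Since
\[
\dv K\nabla(p-\ell)=\dv Kf+s\kappa^2c_1\varrho+\Lambda,
\]
we conclude that
\[
\|p-\ell\|_{H^1(\Om_2)}\lesssim1,\qquad \|p-\ell\|_{H^2(\Om_2)}\lesssim\kappa .
\]
The explicit form of $\ell$ and (\ref{xi}) now give (\ref{r2}) and the first two bounds in (\ref{r3}). The last bound follows from that for $[F]_\infty$, applied also to horizontal derivatives.
\end{proof}

\subsection{The boundary layer approximation}

We use the functions of Appendix 2. These are the periodic correctors $N$ and $(W,\pi)$ with their stresses $\mathsf S$ and $\mathsf Q$, and the decaying part $(b,\varpi)$ of the boundary layer with its stress $\mathsf T$. All of them are evaluated at $y=x/\ep$, and $WF$ means $\sum_jW^jF_j$, and similarly for the others. The periodic functions are bounded. By Proposition \ref{bl}, each of the functions $g=b,\nabla_y\beta,\varpi,\mathsf T$ satisfies
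\begin{equation}\label{blsize}
\|g\|\le C\sqrt\ep,\qquad \|x_3g\|\le C\ep^{3/2},\qquad [g]_1\le C\ep .
\end{equation}

In $\Om_2$ let $\zeta=\min\{1,|x_3|/\ep,(1+x_3)/\ep\}$. We extend $\tau$ to $\Om$ by multiplying it with a fixed function in $C_c^\infty(-1,1)$ which equals one for $|x_3|\le1/2$. On $\Sigma$ let $J=w_3(n-\gamma)$. Our approximation is $V^{app}=(v^{app},p^{app})=\sum_{i=1}^5V^i$, where the pairs $V^i=(v^i,p^i)$ are
\begin{align*}
V^1&=(v,P)&&\text{in }\Om_1,\\
V^2&=(\lambda U,p),\quad U=u+\ep\zeta N\xi,&&\text{in }\Om_2,\\
V^3&=(\ep b\tau,\varpi\tau)&&\text{in }\Om_1\cup\Om_2,\\
V^4&=(\ep^2\zeta WF,\ep\zeta\pi F)&&\text{in }\Om_2,\\
V^5&=(-(1-x_3/\ep)_+J,\,0)&&\text{in }\Om_1,
\end{align*}
each extended by zero. The traces of $v^{app}$ on $\Sigma$ are $v+\ep\beta\tau-\ep M\tau-J$ from above and $\lambda u+\ep\beta\tau$ from below. They agree by (\ref{i1}). Hence $v^{app}\in H^1_0(\Om)^3$, and $v^{app}=\lambda U$ in $\Os$. Derivatives of the individual $v^i$ are always taken separately in $\Om_1$ and $\Om_2$.

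For $g=\xi$ or $g=F$ let $R_g=1_{\{\zeta<1\}}|g|+\ep|\nabla g|$. Differentiation gives
\begin{equation}\label{der}
\begin{gathered}
\nabla U=\nabla u+\nabla_yN\xi+O(R_\xi),\\
\nabla v^3=\nabla_y\beta\,\tau+O(\ep|b|),\qquad \dv v^3=O(\ep|b|),\\
\nabla v^4=\ep\zeta\nabla_yWF+O(\ep R_F),\qquad \dv v^4=O(\ep R_F).
\end{gathered}
\end{equation}
Proposition \ref{reg} and the inequality $\ep\kappa\le1$ give
\begin{gather}
\|R_\xi\|\lesssim\sqrt\ep,\qquad [R_\xi]_1\lesssim\ep,\qquad \|R_F\|\lesssim\sqrt\ep\,\kappa,\qquad \|\nabla v^5\|\lesssim\ep^{3/2}\kappa,\label{rem}\\
\|\nabla v^4\|+\|p^4\|\lesssim\ep\kappa^{1/2}\le\sqrt\ep,\label{v4}\\
\|v^{app}-v^1\|\lesssim\delta+\ep^{3/2},\qquad [v^{app}-v^{eff}]_1\lesssim\ep(\ep+\delta).\label{close}
\end{gather}

Finally, let $\varphi\in H^1(\Om)^3$ vanish in $\Os$. We test the rescaled equations (\ref{Teq}) and (\ref{Weq}) with $\tau_j\varphi$ and $\zeta F_j\varphi$ respectively. By Lemma \ref{poinc}, (\ref{blsize}) and (\ref{rem}),
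\begin{align}
\int_\Om\mathsf T\tau:D\varphi&=\int_\Sigma\big(\tau+(\gamma\cdot\tau)n\big)\cdot\varphi+O(\ep^{3/2}\|\nabla\varphi\|),\label{Tid}\\
\ep\int_{\Om_2}\zeta\mathsf QF:D\varphi&=\int_{\Om_2}F\cdot\varphi+O(\ep^{3/2}\kappa\|\nabla\varphi\|).\label{Qid}
\end{align}

\begin{proposition}\label{energy}
The errors $\mathcal U^\ep=v^\ep-v^{app}$ and $\mathcal P^\ep=p^\ep-p^{app}$ satisfy
\[
\en{\mathcal U^\ep}+\|\mathcal P^\ep\|_*\lesssim\eta .
\]
\end{proposition}

\begin{proof}
{\it Step 1: the momentum equation.} We show that
\begin{equation}\label{res1}
\Big|\mathcal B\big(V^{app},(\varphi,0)\big)-\int_\Om f\cdot\varphi\Big|\lesssim\eta\en\varphi\qquad\forall\varphi\in H^1_0(\Om)^3 .
\end{equation}
Let $\sigma^{eff}$ equal $\sigma_F$ in $\Om_1$ and $\sigma_B$ in $\Om_2$. Continuity of the total traction gives
\[
\int_\Om\sigma^{eff}:D\varphi+s\rho_f\int_{\Om_1}v\cdot\varphi+s\lambda\bar\rho\int_{\Om_2}u\cdot\varphi=\int_\Om f\cdot\varphi .
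\]
By (\ref{close}), the inertial terms here differ from the one in $\mathcal A^\ep(v^{app},\varphi)$ by $O(\eta\|\varphi\|)$.

The stress of $V^{app}$ is $2Dv^{app}-p^{app}I$ in the fluid and $ADU$ in the solid. Up to a remainder it equals $\sigma^{eff}+\Theta$, where
\[
\Theta=\mathsf T\tau+1_{\Om_2}\big(\mathsf S\xi-\sigma_B+\ep\zeta\mathsf QF\big).
\]
By (\ref{der}) and (\ref{rem}), the $L^2$ norm of the remainder is $O(\delta+\ep^{3/2}\kappa)$ in the fluid and $O(\sqrt\ep)$ in the solid. It therefore contributes $O(\eta\en\varphi)$. It remains to estimate $\int_\Om\Theta:D\varphi$, and we write $\varphi=\varphi_s+\varphi_r$.

The rows of $\mathsf S$ are divergence free, and its mean value maps $\xi$ to $\sigma_B$. We split $\xi=\zeta\xi+(1-\zeta)\xi$ and apply Lemma \ref{avg}(ii) to the first part. With (\ref{sr}) this gives
\[
\Big|\int_\Om\Theta:D\varphi_s\Big|\lesssim\big(\|R_\xi\|+\|\mathsf T\|+\ep\|F\|\big)\|\nabla\varphi_s\|\lesssim\sqrt{\ep\delta}\,\en\varphi .
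\]
Next, $\varphi_r$ vanishes in the solid and $\mathsf S\xi=-pI$ in the pores. Integration by parts and (\ref{trac}) give
\begin{align*}
\int_{\Om_2}(\mathsf S\xi-\sigma_B):D\varphi_r={}&\int_{\Om_2}(s\lambda\bar\rho u-F)\cdot\varphi_r-\int_\Sigma\big(\tau+(\gamma\cdot\tau)n\big)\cdot\varphi_r\\
&+\int_{\Sigma_-}(pn+\sigma_Bn)\cdot\varphi_r .
\end{align*}
The term with $F$ is cancelled by (\ref{Qid}) and the integral over $\Sigma$ by (\ref{Tid}). This is where the pressure jump is needed. On $\Sigma_-$ we have $\varphi_r=-\varphi_s$, so the last integral is $O(\sqrt{\ep\delta}\,\en\varphi)$ by Lemma \ref{split} and (\ref{r2}). The term with $u$ is $O(\delta\en\varphi)$. This proves (\ref{res1}).

{\it Step 2: the compressibility defect.} We show that
\begin{equation}\label{res2}
\Big|\int_{\Of}q\dv v^{app}\Big|\lesssim\eta\|q\|_*\qquad\forall q\in L^2(\Of).
\end{equation}
Let $\|q\|_*=1$. Lemma \ref{press} provides $r\in H^1(\Om)$, equal to a constant $r_0$ in $\Om_1$, with
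\[
\|q-r\|_{L^2(\Of)}+\ep\|\nabla r\|+\sqrt\delta\,\|r\|\le C .
\]
By (\ref{der}) and (\ref{rem}) we have $\|\dv v^{app}\|\lesssim\eta$, so we may replace $q$ by $r$. The normal component of $v^{eff}$ is continuous across $\Sigma$ and vanishes on the walls, and $\dv v^{eff}=\lambda(\dv u-m)1_{\Om_2}$. Therefore
\begin{multline}\label{defect}
\int_{\Of}r\dv v^{app}=-\int_{\Om_2}\nabla r\cdot(v^{app}-v^{eff})\\
-\lambda\int_{\Om_2}r\big(1_{\Os}\dv U-\dv u+m\big).
\end{multline}
By (\ref{coef}), the mean of $1_{Y_s}(\dv u+\dv_yN\xi)$ over the cell is $\dv u-m$. By Lemma \ref{avg}(i), the last term in (\ref{defect}) is thus
\[
\lesssim\delta\big(\|R_\xi\|\,\|r\|+\ep\|\nabla(\xi r)\|_{L^1(\Om_2)}\big)\lesssim\delta\big(\sqrt\ep\,\|r\|+\ep\|\nabla r\|\big)\lesssim\eta .
\]
In $\Om_2$ we have
\[
v^{app}-v^{eff}=\lambda\ep\zeta N\xi+\ep^2(W-K)\zeta F-\ep^2(1-\zeta)KF+v^3 .
\]
The first summand contributes $O(\delta\ep\|\nabla r\|)$ to (\ref{defect}). By Lemma \ref{avg}(ii), the next two contribute $O(\ep^2\|R_F\|\,\|\nabla r\|)$. Both quantities are $O(\eta)$. Since $r-r_0$ vanishes on $\Sigma$, Hardy's inequality gives
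\[
\Big|\int_{\Om_2}\nabla r\cdot v^3\Big|=\Big|\int_{\Om_2}(r-r_0)\dv v^3\Big|\lesssim\ep\|x_3b\|\,\|\nabla r\|\lesssim\ep^{3/2}.
\]
This last estimate is the dual form of the compressibility correction of \cite{MM}. It completes the proof of (\ref{res2}).

{\it Step 3: conclusion.} From (\ref{weak}) and (\ref{res1}) we get $\|\mathcal P^\ep\|_*\lesssim\en{\mathcal U^\ep}+\eta$. Taking $\varphi=\overline{\mathcal U^\ep}$ in (\ref{res1}) and $q=\overline{\mathcal P^\ep}$ in (\ref{res2}), we get $\en{\mathcal U^\ep}^2\lesssim\eta\en{\mathcal U^\ep}+\eta\|\mathcal P^\ep\|_*$. The two inequalities prove the proposition.
\end{proof}

\subsection{Justification of the slip and filtration laws}

The bound $\eta$ exceeds both $\delta$ and $\ep\sqrt\delta$. We now use the symmetry of the problem to square it. Let $f^*$ be a second force, normalized like $f$. A star marks all objects built from $f^*$, with the same $s$. We write $a\approx b$ if $|a-b|\lesssim(\ep+\delta)^2$. In this sense $\eta^2$, $\ep^3\kappa^2=\ep\delta$ and $\ep^3\kappa$ are negligible.

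\begin{proposition}\label{forms}
We have $\mathcal B(V^{app},V^{app*})\approx\mathcal A(X,X^*)$.
\end{proposition}

\begin{proof}
By (\ref{close}) and $[v]_\infty\lesssim1$, the inertial term of $\mathcal B$ is $\approx s\rho_f\int_{\Om_1}v\cdot v^*$. The same holds for $\mathcal A$, because $\|z\|\,\|z^*\|\lesssim\delta^2$. The rest of $\mathcal B$ is $\sum_{i,j}B_{ij}$, where
\[
B_{ij}=\int_{\Om_1\cup\Om_2}\sigma^i:Dv^{j*}-\int_{\Of}p^{j*}\dv v^i .
\]
Here $\sigma^i$ equals $2Dv^i-p^iI$ in the fluid and $\lambda^{-1}ADv^i$ in the solid. One obtains $B_{ji}$ from $B_{ij}$ by exchanging $f$ and $f^*$. The terms $B_{12}$, $B_{14}$, $B_{25}$ and $B_{45}$ vanish, since the supports are disjoint. By (\ref{rem}), $B_{55}\approx0$. For the other terms we note three consequences of (\ref{r2}), (\ref{r3}) and (\ref{rem}):
\begin{equation}\label{prod}
\begin{gathered}
\int_{\Om_2}R_\xi(|\xi^*|+R_{\xi^*})\lesssim\ep,\qquad \int_{\Om_2}R_F(|F^*|+R_{F^*})\lesssim\ep\kappa^2,\\
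\int_{\Om_2}(|\xi|+R_\xi)(|F^*|+R_{F^*})\lesssim1+\sqrt\ep\,\kappa .
\end{gathered}
\end{equation}

{\it The free flow.} Clearly $B_{11}=\int_{\Om_1}2Dv:Dv^*$. For $j=3,5$ the Stokes equation gives
\[
B_{1j}=\int_{\Om_1}(f-s\rho_fv)\cdot v^{j*}-\int_\Sigma\sigma_Fn\cdot v^{j*},
\]
with the trace taken from above. The volume term is negligible, since $[v^{j*}]_1\lesssim\ep^2$. The upper trace of $b$ has mean zero, so Lemma \ref{avg}(iii) gives $B_{13}\approx0$. By (\ref{trac}),
\begin{equation}\label{B15}
B_{15}\approx\int_\Sigma\big(\tau+(\gamma\cdot\tau-p)n\big)\cdot(n-\gamma)\,w_3^*=-\int_\Sigma p\,w_3^* .
\end{equation}
Here we used that the same vector $\gamma$ occurs in (\ref{i1}) and in (\ref{i2}).

{\it The boundary layer.} By (\ref{blsize}) and (\ref{der}),
\[
B_{33}\approx\sum_{i,j=1}^2\int_\Om2D_y\beta^i:D_y\beta^j\,\tau_i\tau_j^*\approx\ep\int_\Sigma M\tau\cdot\tau^* .
\]
In the second step we froze the Lipschitz function $\tau_i\tau_j^*$ in each column of cells, and used (\ref{Mdef}) and the exponential decay.

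In $B_{23}$ the terms which contain $\lambda$ are
\[
\lesssim\delta\int_{\Om_2}(|\xi|+R_\xi)(|\nabla_y\beta|+|\varpi|+|b|)\lesssim\delta\ep .
\]
The remaining term is $-\int_{\Om_2}p\dv v^{3*}=O(\ep[p]_\infty[b]_1)=O(\ep^2)$. So $B_{23}\approx0$.

We have $\sigma^3=\mathsf T\tau+O(\ep|b|)$, and $v^{4*}$ vanishes on $\Sigma$ and in the solid. Hence (\ref{Tid}) and (\ref{v4}) give
\[
|B_{34}|\lesssim\ep^{3/2}\big(\|\nabla v^{4*}\|+\|p^{4*}\|\big)\lesssim\ep^2 .
\]
In $B_{35}$ the horizontal derivatives of $v^{5*}$ and the remainder $O(\ep|b|)$ contribute $O(\ep^3\kappa)$. What is left is
\[
\frac1\ep\sum_{j=1}^2\int_0^\ep\!\int_{\mathbb T}(\mathsf T^jn)\cdot J^*\,\tau_j\,dx'\,dx_3 .
\]
For $y_3>0$ the horizontal mean of $\mathsf T^j$ vanishes. By Lemma \ref{avg}(iii), this expression is $O(\ep\|J^*\|_{H^1(\Sigma)})=O(\ep^3\kappa)$. So $B_{35}\approx0$.

{\it The bed.} Dropping the viscous term, which is $O(\delta^2)$, we have
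\[
B_{22}\approx\lambda\int_{\Os}ADU:DU^*-\lambda\int_{\Of\cap\Om_2}(p\dv U^*+p^*\dv U).
\]
We insert (\ref{der}) and average over the cells by Lemma \ref{avg}(i). The errors are $O(\delta\ep)$, by (\ref{prod}) and because $[\nabla\xi]_1[\xi^*]_\infty+[\xi]_\infty[\nabla\xi^*]_1\lesssim1$. By (\ref{coef}) and (\ref{cellid}) the result is
\[
B_{22}\approx\lambda\int_{\Om_2}(\sigma_B:Du^*-p^*m).
\]
By (\ref{prod}), the terms of $B_{24}$ which contain $\lambda$ are $O(\delta\ep(1+\sqrt\ep\kappa))=O(\delta\ep+\delta\sqrt{\ep\delta})$, and so are negligible. Therefore
\[
B_{24}\approx-\int_{\Om_2}p\dv v^{4*}=\ep^2\int_{\Om_2}\nabla p\cdot\zeta WF^*\approx\int_{\Om_2}\nabla p\cdot w^* .
\]
In the last step we removed $\zeta$ and used Lemma \ref{avg}(i). Each operation costs $O(\ep^3\kappa^2)$, since $\nabla p$ obeys the same bounds (\ref{r2})--(\ref{r3}) as $F$. In the same way, (\ref{der}) and (\ref{prod}) give
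\[
B_{44}\approx\ep^2\sum_{i,j=1}^3\int_{\Om_2}2D_yW^i:D_yW^j\,F_iF_j^*\approx\ep^2\int_{\Om_2}KF\cdot F^* .
\]

{\it Summation.} By (\ref{B15}) and (\ref{biot2}),
\[
B_{15}+B_{24}\approx-\int_{\Om_2}p\dv w^*,\qquad B_{51}+B_{42}\approx-\int_{\Om_2}p^*\dv w=\lambda\int_{\Om_2}p^*m .
\]
The last integral cancels the second term of $B_{22}$. Thus
\begin{multline*}
\sum_{i,j}B_{ij}\approx\int_{\Om_1}2Dv:Dv^*+\ep\int_\Sigma M\tau\cdot\tau^*\\
+\int_{\Om_2}\big(\sigma_B:Dz^*-p\dv w^*+\ep^2KF\cdot F^*\big).
\end{multline*}
By (\ref{trac}) and $w=\ep^2KF$, this is $\mathcal A(X,X^*)$ without its inertial terms.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
Using (\ref{weak}) for $f$ and for $f^*$, and the symmetry of $\mathcal B$, we obtain
\begin{multline*}
\int_\Om f^*\cdot\mathcal U^\ep=\mathcal B\big((\mathcal U^\ep,\mathcal P^\ep),(\mathcal U^{\ep*},\mathcal P^{\ep*})\big)\\
+\int_\Om f\cdot v^{app*}-\mathcal B(V^{app},V^{app*}).
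\end{multline*}
The first term on the right is $O(\eta^2)$ by Proposition \ref{energy}. Proposition \ref{forms}, (\ref{weff}) and (\ref{close}) give
\[
\mathcal B(V^{app},V^{app*})\approx\int_\Om f\cdot v^{eff*}\approx\int_\Om f\cdot v^{app*}.
\]
Hence $\int_\Om f^*\cdot\mathcal U^\ep\approx0$, and another use of (\ref{close}) proves (\ref{A2}).

The difference $v^\ep-v$ solves the homogeneous Stokes system in $\Om_1$, and we have just bounded it in $H^{-k_0}(\Om_1)$. So (\ref{A3}) follows from Lemma \ref{vw}.

On $\Sigma$ we have $v^\ep-v=\mathcal U^\ep+\ep b\tau-J$, with the upper trace of $b$. By (\ref{sr}) and Lemma \ref{poinc},
\[
\|\mathcal U^\ep\|_{L^2(\Sigma)}\lesssim(\sqrt\delta+\sqrt\ep)\,\eta\lesssim(\ep+\delta)^{3/2}.
\]
By Lemma \ref{avg}(iii), $\|\ep b\tau\|_{H^{-1/2}(\Sigma)}\lesssim\ep^{3/2}$. By (\ref{r3}), $\|J\|_{L^2(\Sigma)}\lesssim\ep\sqrt\delta$. Lemma \ref{vw} now gives (\ref{A1}).
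\end{proof}

\subsection{Justification of the pressure law and of Biot's equations}

\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{press} and Proposition \ref{energy},
\[
\|\mathcal P^\ep\|\lesssim\eta/\sqrt\delta=\sqrt{\ep+\delta}.
\]
Moreover $p^{app}-p^{eff}=p^3+p^4$ is $O(\sqrt\ep)$ in $L^2$. In $\Os$ we have $u^\ep-U=\lambda^{-1}(\mathcal U^\ep)_s$, so (\ref{sr}) gives $\|u^\ep-U\|_{H^1(\Os)}\lesssim\eta/\sqrt\delta$. With (\ref{der}) and (\ref{rem}) this proves (\ref{B1}).

In $\Om_2$ we write
\[
(v^\ep)_r-v^3-v^4=(\mathcal U^\ep)_r+\big(\lambda U-(v^{app})_s\big).
\]
Both terms on the right vanish in the solid, and their gradients are $O(\eta)$ and $O(\delta)$ in $L^2(\Om_2)$. By Lemma \ref{poinc} their $L^2$ norms are $O(\ep\eta)$. Removing $\zeta$ from $v^4$ costs $O(\ep^2\|R_F\|)=O(\ep\eta)$. Removing the cut-off from $\tau$ costs an exponentially small amount. This proves (\ref{B2}).
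\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first statement follows from Proposition \ref{bl}. For the second, take $f=(\gamma-\tilde\gamma)\phi(t)$ with $\phi\ge0$, and a time $t$ with $\phi(t)>0$.

In both effective models the solution is independent of $x'$. Hence $v_3=0$, and $P$ depends only on time. By Proposition \ref{reg}, $v$ and its time derivatives are $O(\ep)$ on $\Sigma$. Therefore $\tau=(\gamma-\tilde\gamma)\tau_0+O(\ep)$ in both models, where $\tau_0$ is the wall shear of the scalar no-slip channel flow driven by $\phi$. By Hopf's lemma $\tau_0(t)>0$.

Let $h$ be the difference of the values of $p-P$ in the two models. By (\ref{i2}), its trace on $\Sigma$ tends to $|\gamma-\tilde\gamma|^2\tau_0(t)>0$. Since $\kappa=1$, $h$ is bounded in $H^1(\Om_2)$. The inequality $[h]_\infty^2\le C\|h\|\,\|h\|_{H^1}$ shows that $\|h\|$ stays away from zero. By Lemma \ref{avg}(i), so does the $L^2$ norm of $h$ over the pores. In view of (\ref{B1}), the modified model cannot approximate $p^\ep$.
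\end{proof}

\section{Appendix 1: Decompositions, averaging and very weak solutions}

We use the following classical facts on a bounded Lipschitz domain $O$: Korn's inequality, the $H^1$ extension theorem, and Bogovski\u\i's theorem. The last one says that every $g\in L^2(O)$ with mean zero equals $\dv\varphi$ for some $\varphi\in H^1_0(O)^3$ with $\|\nabla\varphi\|\le C\|g\|$, where $C$ is invariant under dilations. See \cite{OSY,Galdi}.

Let $x^i$ be the vertices of the $\ep$-grid in $\overline\Om_2$, and let $\psi_i$ be the trilinear nodal functions. The support of $\psi_i$ in $\Om_2$ is a box $\Pi_i$ of at most eight cells. The first construction is a variant of the extension in \cite{OSY}.

\begin{proof}[Proof of Lemma \ref{split}]
Let $r_i$ be the $L^2(\Pi_i\cap\Os)$ projection of $\varphi$ onto the rigid motions. By Korn's inequality and scaling, $\varphi-r_i$ has an extension $g_i$ from $\Pi_i\cap\Os$ to $\Pi_i$, linear in $\varphi$, with
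\[
\ep^{-1}\|g_i\|_{L^2(\Pi_i)}+\|\nabla g_i\|_{L^2(\Pi_i)}\le C\|D\varphi\|_{L^2(\Pi_i\cap\Os)} .
\]
Put $\varphi_s=\sum_i\psi_i(r_i+g_i)$ in $\Om_2$, so that $\varphi_s=\varphi$ in $\Os$. In a cell with vertex $x^k$,
\[
D\varphi_s=\sum_i\big(\nabla\psi_i\odot(r_i-r_k+g_i)+\psi_iDg_i\big).
\]
The norm of the affine function $r_i-r_k$ on the cell is controlled by its norm on the solid part, where it equals $g_k-g_i$. Hence $\|D\varphi_s\|_{L^2(\Om_2)}\le C\|D\varphi\|_{L^2(\Os)}$.

The only horizontally periodic rigid motions are the translations, so Korn's inequality in $\Om_2$ gives the same bound for $\nabla\varphi_s$. In each lowest cell $\varphi_s$ vanishes on a fixed portion of the bottom face. Thus $\|\varphi_s\|_{L^2(\Sigma_-)}\le C\sqrt\ep\,\|\nabla\varphi_s\|$, and this also controls $\|\varphi_s\|$. Finally we extend $\varphi_s$ evenly to $\Om_1$.
\end{proof}

The next lemma takes the place of Tartar's restriction operator \cite{SP}. Decompositions of this kind are known for thin domains; see \cite{CLS}.

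\begin{lemma}\label{press}
Every $q\in L^2(\Of)$ satisfies $\sqrt\delta\,\|q\|\le C\|q\|_*$. Moreover, there is $r\in H^1(\Om)$, constant in $\Om_1$, such that
\[
\|q-r\|_{L^2(\Of)}+\ep\|\nabla r\|_{L^2(\Om)}+\sqrt\delta\,\|r\|_{L^2(\Om)}\le C\|q\|_* .
\]
\end{lemma}

\begin{proof}
Extend $\bar q$ to $\Os$ by the constant which makes its mean over $\Om$ zero, and solve $\dv\varphi=\bar q$ in $H^1_0(\Om)^3$. Then $\en\varphi\le C\delta^{-1/2}\|q\|$, which proves the first claim.

In the top face of each uppermost cell choose, periodically, the centre of a small ball of radius $c\ep$ contained in $\Of$. Consider the family which consists of these balls, of the sets $\Pi_i\cap\Of$ and of $\Om_1$. It has bounded overlap and uniformly bounded Bogovski\u\i\ constants. Let $q_O$ be the mean of $q$ over a member $O$, and solve $\dv\varphi_O=\overline{q-q_O}$ in $H^1_0(O)^3$. The field $\sum_O\varphi_O$ vanishes in the solid. Using it in the definition of $\|q\|_*$, we find
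\[
\sum_O\|q-q_O\|^2_{L^2(O)}\le C\|q\|_*^2 .
\]
Let $q_i$ be the mean of $q$ over $\Pi_i\cap\Of$ if $x^i\notin\Sigma$, and let $q_i=q_{\Om_1}$ if $x^i\in\Sigma$. In the second case one of the balls has its lower half in $\Pi_i\cap\Of$ and its upper half in $\Om_1$. Comparing the means on these halves, we obtain
\[
\sum_i\|q-q_i\|^2_{L^2(\Pi_i\cap\Of)}\le C\|q\|_*^2 .
\]
Put $r=\sum_i\psi_iq_i$ in $\Om_2$ and $r=q_{\Om_1}$ in $\Om_1$. This function is continuous across $\Sigma$. The last inequality bounds $q-r$. It also bounds $\ep^3\sum|q_i-q_k|^2$, summed over neighbouring vertices, and hence $\ep^2\|\nabla r\|^2$. Since $r$ is trilinear in each cell, $\|r\|_{L^2(\Om)}\le C\|r\|_{L^2(\Of)}$. The first claim now completes the proof.
\end{proof}

\begin{lemma}\label{avg}
Let $h$ be bounded and $Y$-periodic, with mean zero.
\begin{enumerate}
\item[(i)] For $g\in W^{1,1}(\Om_2)$ we have $|\int_{\Om_2}h(x/\ep)g|\le C\ep\|\nabla g\|_{L^1(\Om_2)}$.
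\item[(ii)] If $h$ is a divergence free vector field, $g\in H^1_0(\Om_2)$ and $r\in H^1(\Om_2)$, then $|\int_{\Om_2}g\,h(x/\ep)\cdot\nabla r|\le C\ep\|\nabla g\|\,\|\nabla r\|$.
\item[(iii)] If instead $h\in L^2(\mathbb T)$ has mean zero, then $\|h(\cdot/\ep)\|_{H^{-k}(\mathbb T)}\le C\ep^k\|h\|_{L^2(\mathbb T)}$ for $k=\frac12$ and $k=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the Poincar\'e--Wirtinger inequality in each cell, and (iii) follows from the Fourier series of $h$. For (ii) we use a skew-symmetric potential, as is done for Darcy's law in \cite{Shen}. The periodic functions $\Phi_{ki}=\Delta^{-1}(\p_kh_i-\p_ih_k)$ belong to $W^{1,4}(Y)\subset L^\infty(Y)$ and satisfy $\sum_k\p_k\Phi_{ki}=h_i$. By skew-symmetry the integral equals $-\ep\sum_{i,k}\int_{\Om_2}\Phi_{ki}(x/\ep)\,\p_kg\,\p_ir$.
\end{proof}

The last lemma is the transposition estimate of \cite{Conca}, used as in \cite{JM00,MM}, together with interior regularity.

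\begin{lemma}\label{vw}
Let $(e,q)\in H^1(\Om_1)^3\times L^2(\Om_1)$ satisfy $s\rho_fe-\Delta e+\nabla q=0$ and $\dv e=0$, with $e=0$ on $\Sigma_+$. Then, for every compact $\mathcal O\subset\Om_1$ and every $k$,
\[
\|e\|_{L^2(\Om_1)}\lesssim\|e\|_{H^{-1/2}(\Sigma)},\qquad \|e\|_{C^k(\mathcal O)}\lesssim\|e\|_{H^{-k_0}(\Om_1)} .
\]
\end{lemma}

\begin{proof}
Solve $s\rho_f\Phi-\Delta\Phi+\nabla\Psi=\bar e$, $\dv\Phi=0$, with $\Phi\in H^1_0(\Om_1)^3$ and $\int_{\Om_1}\Psi=0$. The energy estimate and $H^2$ regularity for the Stokes system \cite{Galdi} give $\|\Phi\|_{H^2}+\|\Psi\|_{H^1}\lesssim\|e\|$. Green's formula gives $\|e\|^2=\int_\Sigma(2D\Phi-\Psi I)n\cdot e$, and the first bound follows.

Since $q$ is harmonic, $\Delta^2e=s\rho_f\Delta e$. Each application of the interior estimate for $\Delta^2$ gains two derivatives at the price of one power of $|s|$. This proves the second bound.
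\end{proof}

\section{Appendix 2: Cell problems and Navier's boundary layer}

{\bf Permeability.} For $j=1,2,3$ let $(W^j,\pi^j)$ be the periodic solution of
\begin{equation}\label{Weq}
-\dv\mathsf Q^j=e^j,\qquad \dv W^j=0\quad\text{in }E_f,\qquad \mathsf Q^j=2DW^j-\pi^jI,
\end{equation}
with $W^j=0$ on $\p E_f$ and $\int_{Y_f}\pi^j=0$. These functions are smooth up to the boundary, and we extend them by zero. The matrix
\[
K_{ij}=\int_YW^j_i=\int_Y2DW^i:DW^j
\]
is symmetric and positive definite \cite{SP}.

\medskip\noindent{\bf Biot's coefficients.} Let $\xi=(G,p)$ consist of a symmetric matrix and a number. Let $N\xi$ be the periodic field on $E_s$, with mean zero, such that
\[
\int_{Y_s}A(G+D_yN\xi):D\varphi+p\int_{Y_s}\dv\varphi=0\qquad\text{for all periodic }\varphi .
\]
It is smooth up to the boundary. We fix a smooth periodic extension to $\mathbb R^3$, linear in $\xi$. The cell problem says that
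\[
\mathsf S\xi=1_{E_s}A(G+D_yN\xi)-1_{E_f}\,pI
\]
is divergence free in $\mathbb R^3$. Define
\begin{equation}\label{coef}
\sigma_B(\xi)=\int_Y\mathsf S\xi,\qquad m(\xi)=\int_{Y_f}(\tr G+\dv_yN\xi).
\end{equation}
Testing with $N\xi^*$ gives
\begin{equation}\label{cellid}
\int_{Y_s}A(G+D_yN\xi):(G^*+D_yN\xi^*)=\sigma_B(\xi):G^*+p\,m(\xi^*).
\end{equation}
The left side is symmetric in $\xi$ and $\xi^*$. It follows that $\sigma_B(\xi)=A^HG-\alpha p$ and $m(\xi)=\alpha:G+c_0p$, with the same symmetric matrix $\alpha$, and that (\ref{cellid}) equals $A^HG:G^*+c_0pp^*$.

This form is positive definite. Indeed, if $G+D_yN\xi=0$ in the connected set $E_s$, then $Gy+N\xi$ is a rigid motion there, and periodicity forces $G=0$. The cell problem then forces $p=0$. So $A^H$ is positive definite and $c_0>0$.

\medskip\noindent{\bf The boundary layer.} This is the layer of J\"ager and Mikeli\'c \cite{JM96,JM00}. Since our solid phase is connected and three-dimensional, we include the construction. Let $Z=\mathbb T\times\mathbb R$, $Z_s=Z\cap E_s\cap\{y_3<0\}$ and $Z_f=Z\setminus\overline{Z_s}$. Let $\mathcal V$ be the space of fields $\varphi\in H^1_{loc}(Z)^3$ with $\nabla\varphi\in L^2(Z)$ and $\varphi=0$ in $Z_s$. For $j=1,2$ we seek a divergence free $\beta^j\in\mathcal V$ and a pressure $\omega^j$ such that
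\begin{equation}\label{beq}
\int_{Z_f}(2D\beta^j:D\varphi-\omega^j\dv\varphi)=\int_{\{y_3=0\}}\varphi_j
\end{equation}
for all $\varphi\in\mathcal V$ with compact support.

\begin{proposition}\label{bl}
Problem (\ref{beq}) has a solution, unique up to a constant in $\omega^j$. The matrix
\begin{equation}\label{Mdef}
M_{ij}=\int_{\{y_3=0\}}\beta^j_i=\int_Z2D\beta^i:D\beta^j,\qquad i,j=1,2,
\end{equation}
is symmetric and positive definite. The constant in $\omega^j$ and a number $\gamma_j$ can be chosen so that
\[
b^j=\beta^j-1_{\{y_3>0\}}Me^j,\qquad \varpi^j=1_{Z_f}\big(\omega^j-\gamma_j1_{\{y_3<0\}}\big)
\]
satisfy $e^{c|y_3|}(|b^j|+|\nabla\beta^j|+|\varpi^j|)\in L^2(Z)$ for some $c>0$. For $y_3>0$ the horizontal means of $b^j$ and of $\mathsf T^j=2D\beta^j-\varpi^jI$ vanish. For compactly supported $\varphi\in\mathcal V$,
\begin{equation}\label{Teq}
\int_Z\mathsf T^j:D\varphi=\int_{\{y_3=0\}}(\varphi_j+\gamma_j\varphi_3).
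\end{equation}
If $E_s$ is invariant under $(y',y_3)\mapsto(-y',y_3)$, then $\gamma=(\gamma_1,\gamma_2)=0$.
\end{proposition}

\begin{proof}
By the inequalities of Poincar\'e and Hardy, $\mathcal V$ is a Hilbert space with norm $\|\nabla\varphi\|$. Its elements are square integrable in $\{y_3<0\}$, and those with compact support are dense. Hence $\int_Z2D\beta:D\varphi=\int_Z\nabla\beta:\nabla\varphi$ for divergence free fields in $\mathcal V$. The Lax--Milgram lemma gives $\beta^j$, de Rham's theorem gives $\omega^j$, and testing with $\beta^i$ gives (\ref{Mdef}).

For a horizontal vector $e\neq0$, the functional $\varphi\mapsto\int_{\{y_3=0\}}e\cdot\varphi$ does not vanish on all divergence free fields in $\mathcal V$. To see this, take the curl of $\psi\,n\times e$, where $\psi$ is supported near a fluid point of the plane $\{y_3=0\}$ and $\int_{\{y_3=0\}}\p_3\psi\ne0$. So $M$ is positive definite.

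We now drop the index $j$. The horizontal mean of $\beta_3$ is constant in $y_3$ and square integrable for $y_3<0$, so it is zero. For $y_3>0$ we expand in Fourier series. The mean of $\beta'$ is affine with square integrable derivative, and so it is the constant given by (\ref{Mdef}). The mean of $\omega$ is constant, and we normalize it to zero. The modes with $k\ne0$ are combinations of $e^{-2\pi|k|y_3}$ and $y_3e^{-2\pi|k|y_3}$. This proves the assertions for $y_3>0$.

For an integer $k\ge0$ let $I_k=\int_{\{y_3<-k\}}|\nabla\beta|^2$. Let $\chi(y_3)$ be zero above $-k$, one below $-k-1$, and linear in between. The function $\dv(\chi\beta)=\chi'\beta_3$ has mean zero and is supported in the fluid part of one cell. By Bogovski\u\i's theorem and Poincar\'e's inequality it equals $\dv\psi$, where $\psi$ is supported in the same set and $\|\nabla\psi\|^2\le C(I_k-I_{k+1})$. Testing with $\chi\beta-\psi$ gives $I_{k+1}\le C(I_k-I_{k+1})$. So $I_k$ decays exponentially, and $\beta$ does too by Poincar\'e's inequality.

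On the fluid part of two adjacent cells, the $L^2$ distance of $\omega$ from its mean is bounded by the $L^2$ norm of $\nabla\beta$ there. Hence the cell means of $\omega$ converge exponentially as $y_3\to-\infty$. Their limit is $\gamma_j$, and $\varpi^j$ decays as stated. Identity (\ref{Teq}) follows from (\ref{beq}) and the divergence theorem.

Finally, in the symmetric case the half-turn maps the solution for $e^j$ to the solution for $-e^j$ and preserves the limits of the pressure. Hence $\gamma_j=-\gamma_j$.
\end{proof}

In the notation of \cite{MM}, the matrix $M$ corresponds to $-C_1^{bl}$ and the vector $\gamma$ to $C^{bl}_\omega$. We have not proved that $\gamma\ne0$ for a particular three-dimensional cell, and none of the results above depends on this.

\end{document}
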